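\documentclass[12pt,reqno]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fol}{\mathop{\textup{F\o l}}\nolimits}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\begin{document}

\title{Exact isoperimetry in solvable Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the F\o lner function of $BS(1,2)$, with its standard generators, is $$\Fol(n) = n\left(4^{n+1} - 9 \cdot 2^n + 4\right)$$ for every $n \geq 2$. We also solve the edge-isoperimetric problem in $BS(1,p)$, for every cardinality when $p=2$ and for every cardinality at least $p^{p+1}$ in general. The standard F\o lner sets turn out not to be optimal, which answers a question of Stankov.
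\end{abstract}

\section{Introduction}

Let $p \geq 2$ be an integer and let $BS(1,p) = \langle a,b \mid aba^{-1} = b^p \rangle$. We identify this group with the group of maps $y \mapsto p^k y + x$, where $k \in \Z$ and $x \in \Z[1/p]$, and denote such a map by $(k,x)$. Here $a = (1,0)$ and $b = (0,1)$. In the Cayley graph, $(k,x)$ has two \emph{vertical} neighbors $(k \pm 1,x)$ and two \emph{horizontal} neighbors $(k, x \pm p^k)$. We say that $(k,x)$ lies at \emph{level} $k$ and \emph{over} $x$.

For a finite set $F$, let $\partial_{in} F$ be the set of points of $F$ with a neighbor outside $F$, let $\partial F$ be the set of points outside $F$ with a neighbor in $F$, and let $\partial_e F$ be the set of edges leaving $F$. The F\o lner function is $$\Fol(n) = \min \{ |F| : F \neq \emptyset, \ |\partial_{in} F| \leq |F|/n \}.$$ We determine it when $p=2$.

\begin{thm}\label{main}
In $BS(1,2)$ one has, for every integer $n \geq 2$, $$\Fol(n) = n\left(4^{n+1} - 9 \cdot 2^n + 4\right).$$
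\end{thm}

The upper bound comes from the following example. Throughout, $[x,y)$ denotes an interval of integers. Set $$j = n-1, \ \ \ D = 2 \cdot 4^n - 9 \cdot 2^{n-1} + 2, \ \ \ m = D - 2^j,$$ and $$E = \bigcup_{k=0}^{2j} \{k\} \times [\rho_k , m - \rho_k), \ \ \ \rho_k = \begin{cases} 2^j - 2^k & \text{if } k \leq j, \\ 2^{k+1} - 2^{j+1} & \text{if } k \geq j. \end{cases}$$ All of these intervals are nonempty. The levels occupied over any $x \in [0,m)$ are consecutive, so $2m$ points of $\partial E$ are vertical neighbors of $E$. Now $\rho_k - 2^k$ equals $\rho_{k+1}$ for $k<j$ and $\rho_{k-1}$ for $k>j$. Thus the only other points of $\partial E$ are $2^{j+1}$ points at level $j$, and $|\partial E| = 2D$. Since $\sum_k \rho_k = 4^n - (n+4)2^{n-1} + 1$, we also have $|E| = 2(n-1)D$. The set $F = E \cup \partial E$ has $\partial_{in} F \subset \partial E$, and therefore $\Fol(n) \leq |F| = 2nD$, as claimed.

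Our second result concerns the edge boundary. Write $y_+ = \max(y,0)$, and for positive integers $s,m,t$ set $$N_s(m) = \sum_{k \geq 0} (m - sp^k)_+, \ \ \ \ \Phi(m,t) = \min_{s \geq 1} \big( st + N_s(m) \big).$$

\begin{thm}\label{edge}
Let $V$ be a positive integer, and assume that $V \geq p^{p+1}$ if $p \geq 3$. Then in $BS(1,p)$ one has $$\min_{|F| = V} |\partial_e F| = 2 \min \{ m+t : \Phi(m,t) \geq V \}.$$
\end{thm}

Sets attaining this minimum are constructed in Section \ref{secedge}. Some restriction on $V$ is needed. Indeed, for $p \geq 7$ the eight points of $\{0,1\} \times \{0,1,p,p+1\}$ have edge boundary $16$, while $\Phi(m,t) \leq 7$ whenever $m+t \leq 8$. The same method gives the order of the F\o lner function for every $p$, and a closed form for another common version of it.

\begin{thm}\label{order}
Let $n \geq 2$ be an integer.
\begin{itemize}
\item[(i)] In $BS(1,p)$ one has $2p^{-2p-1} \, np^{2n} \leq \Fol(n) \leq 8np^{2n}$.
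\item[(ii)] The least size of a nonempty $F \subset BS(1,2)$ with $|Fa \setminus F| \leq |F|/n$ and $|Fb \setminus F| \leq |F|/n$ is $n(2^n-1)$.
\end{itemize}
\end{thm}

F\o lner functions go back to Vershik \cite{Ve} and have mostly been studied up to asymptotic equivalence, as in \cite{Er}. That of $BS(1,p)$ is known to be exponential, by the inequality of Coulhon and Saloff-Coste \cite{CS} and the upper bound for solvable groups of finite rank in \cite{PS}. The closest work to ours is that of Stankov \cite{St}, who computed the F\o lner function exactly for lamplighter groups over $\Z$ with finite lamps. For $BS(1,p)$ he treated only the edge boundary, leaving the F\o lner function undetermined. To our knowledge, Theorem \ref{main} is the first exact computation for a finitely presented amenable group of exponential growth. It also shows that $\sum_n \Fol(n) z^n$ is rational, as Stankov found for the lamplighter groups.

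Call $F$ \emph{optimal} if it minimizes $|\partial_e F|/|F|$ among nonempty sets of size at most $|F|$. Stankov asks whether, for each $p$, the standard sets $F_n = [0,n) \times [0,p^n)$ are optimal for large $n$. They are not. With $t_n = (p^n-1)/(p-1)$, the ratio for $F_n$ is $2(p^n + t_n)/(np^n)$, and the ratio for the smaller set $[0,n-1) \times [0,p^n)$ is $2(p^n + t_{n-1})/((n-1)p^n)$. The second is smaller when $np^{n-1} > p^n + t_n$, and so for all $n \geq p+2$. This includes $p=2$, where the arXiv version of \cite{St} asserts that $F_n$ is optimal for every $n \geq 2$. That assertion fails at $n=4$, where the two ratios are $62/64$ and $46/48$. This has no bearing on the results of \cite{St} for wreath products.

Both of our lower bounds are proved by induction over residue classes. A set that is spread unevenly over the classes modulo $p$ does better in the induction, but it must break into many pieces, and this pays for the difference. Dichotomies of this kind between even distribution and a gain are used for sums of dilates by Balog and Shakan \cite{Ba} and by Shakan \cite{Sh}. The convexity arguments resemble the familiar inductive proof of the edge-isoperimetric inequality in the cube \cite{Ha}. The proofs below are self-contained.

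We do not obtain the exact F\o lner function for any $p \geq 3$, and Theorem \ref{order} suggests a first step in that direction.

\begin{ques}
For $p \geq 3$, does $\Fol(n)/(np^{2n})$ converge, and to what limit?
\end{ques}

\section{Proof of Theorem \ref{main}}

We first pass to the outer boundary. Let $n \geq 2$, let $F$ be nonempty with $|\partial_{in} F| \leq |F|/n$, and put $E = F \setminus \partial_{in} F$. Then $\partial E \subset \partial_{in} F$, so that \begin{equation}\label{reduce} E \neq \emptyset, \ \ \ |E| \geq (n-1)|\partial E|, \ \ \ |F| \geq n |\partial E|. \end{equation} This holds for every $p$. For the rest of the section $p=2$. Our task is to show that the first two conditions in \eqref{reduce} force $|\partial E| \geq 4^{n+1} - 9 \cdot 2^n + 4$.

Fix an integer $L \geq 2$. For $1 \leq h \leq L$ define $$c_h = \min \left( h , \ \frac{L}{2} , \ L+1-h \right), \ \ \ d_0 = 0, \ \ \ d_h = 2d_{h-1} + 2c_h,$$ and put $D_L = d_L$. For $x \geq 0$ let $$g(x) = g_L(x) = \min_{0 \leq h \leq L} \ell_h(x), \ \ \ \text{where} \ \ \ell_h(x) = (L-h)x + d_h.$$ Finally, let $\psi(x) = \min(x , D_L)$. The three terms in $c_h$ correspond to the three kinds of boundary point defined below.

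\begin{lem}\label{gprop}
The function $g$ is concave and nondecreasing, with $g(0) = 0$ and $g(1) = L$, and it agrees with a single $\ell_h$ between any two consecutive integers. Its slope is at most $L$, and at most $L-1$ for $x \geq 2$. The integer $D_L$ is even, $g(x) = D_L$ for $x \geq D_L/2 + 1$, and $$g(x) \geq \min(2x-1 , D_L)$$ for all integers $x \geq 0$. Moreover, for $n \geq 2$, $$D_{2n-2} = (2^n-1)(2^n-2), \ \ \ \ D_{2n-1} = 2 \cdot 4^n - 9 \cdot 2^{n-1} + 2.$$
\end{lem}
\begin{proof}
The functions $\ell_{h-1}$ and $\ell_h$ meet at the integer $x_h = d_{h-1} + 2c_h$. We have $x_1 = 2$ and $x_{h+1} - x_h = d_{h-1} + 2c_{h+1} > 0$. Hence $g = \ell_h$ between $x_h$ and $x_{h+1}$, where $x_0 = 0$ and $x_{L+1} = \infty$. This gives the first two sentences of the lemma.

As $c_L = 1$, we have $d_{L-1} = D_L/2 - 1$ and $x_L = D_L/2+1$. Thus $\ell_{L-1}(x)$ is at least $2x-1$ for $x \leq D_L/2$ and at least $D_L$ for $x \geq D_L/2+1$. Also $\ell_h(x) \geq 2x$ for $h \leq L-2$, and the lower bound for $g$ follows.

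Since $c_h = c_{L+1-h}$, we have $D_L = \sum_{h} 2^h c_h$. Now $$\sum_{h=1}^L 2^h \min(h , L+1-h) = \sum_{i=1}^{\lceil L/2 \rceil} \left( 2^{L+2-i} - 2^i \right).$$ For $L = 2n-2$ this sum is $D_L$. For $L = 2n-1$ it is $D_L + 2^{n-1}$, because $c_n = n - 1/2$. The two formulas follow.
\end{proof}

The next inequality is the reason for the choice of $g$.

\begin{lem}\label{onerun}
Let $y, \tau , \phi , \omega$ be nonnegative integers with $\tau + \phi + \omega = 2$ and $y - \phi + \tau \geq 0$. Then $$g(y - \phi + \tau) + \psi(y - \phi) \leq g(\lceil y/2 \rceil) + g(\lfloor y/2 \rfloor) + L\tau + \frac{L}{2} \omega.$$
\end{lem}
\begin{proof}
Choose $h$ so that $g = \ell_h$ at both $\lfloor y/2 \rfloor$ and $\lceil y/2 \rceil$. If $h = L$, then the right side is at least $2D_L$ and the left side is at most $2D_L$. If $h<L$, then the right side minus $(y - \phi)$ equals $$(L-h-1)(y - \phi + \tau) + 2d_h + (h+1)\tau + \frac{L}{2}\omega + (L-h) \phi.$$ The last three terms add up to at least $2c_{h+1}$. So the whole expression is at least $\ell_{h+1}(y - \phi + \tau) \geq g(y - \phi + \tau)$, and it remains to note that $\psi(y-\phi) \leq y - \phi$.
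\end{proof}

We now describe the geometry. A \emph{line} is a set $v = \{k\} \times C$, where $C$ is a coset of $2^k \Z$ in $\Z[1/2]$. The horizontal edges make each line a two-way infinite path. The coset $C$ is the union of two cosets $C_0, C_1$ of $2^{k+1}\Z$, and the points of $v$ lie alternately over $C_0$ and $C_1$. The lines $v_i = \{k+1\} \times C_i$ are the \emph{children} of $v$. A \emph{run} of a subset of $v$ is a maximal block of consecutive points in it.

Let $E$ be finite and nonempty, and let $X$ be the set of $x$ over which $E$ has a point. For $x \in X$, let $\lo(x)$ and $\hi(x)$ be the lowest and highest levels of such points. We call $(\hi(x)+1,x)$ the \emph{cap} of $x$ and $(\lo(x)-1,x)$ the \emph{foot} of $x$. These are $2|X|$ distinct points of $\partial E$, and the remaining points of $\partial E$ are called \emph{loose}.

For a line $v = \{k\} \times C$, let $e, \tau, \phi, \omega$ be the numbers of points of $E$, caps, feet and loose points on $v$, respectively. We write $e(v)$ when the line needs to be shown. Let $u$ be the number of $x \in X \cap C$ with $\lo(x) < k < \hi(x)$ and $(k,x) \notin E$. Put $$\alpha(v) = |\{ x \in X \cap C : \lo(x) \leq k \leq \hi(x) + 1 \}|, \ \ \ \kappa(v) = L\tau + \frac{L}{2} \omega - \psi(e),$$ and abbreviate $\alpha_i = \alpha(v_i)$. Then $\alpha_i$ counts the $x \in X \cap C_i$ with $\lo(x) - 1 \leq k \leq \hi(x)$, and so \begin{equation}\label{flow} \alpha(v) = e + u + \tau, \ \ \ \ \alpha_0 + \alpha_1 = e + u + \phi. \end{equation}

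\begin{lem}\label{parity}
Let $v$ be a line and $i \in \{0,1\}$. Let $e_i$ and $\beta_i$ be the numbers of points of $E \cap v$ and of $\partial E \cap v$ lying over $C_i$. If $e \geq 1$, then \begin{equation}\label{count} e \leq 2e_i + \beta_i - 1. \end{equation} In all cases $g(\alpha_i) + \kappa(v) \geq 0$.
\end{lem}
\begin{proof}
If $e=0$ then $\kappa(v) \geq 0$, so suppose that $e \geq 1$. If $e_{1-i} = 0$, then \eqref{count} is clear. Otherwise the $e_{1-i}$ points of $E \cap v$ over $C_{1-i}$ have at least $e_{1-i} + 1$ horizontal neighbors. These lie over $C_i$ and belong to $E \cup \partial E$. So $e_{1-i} + 1 \leq e_i + \beta_i$, which is \eqref{count}.

The points of $E \cap v$ over $C_i$ and the feet on $v$ over $C_i$ are all counted by $\alpha_i$. Hence \eqref{count} gives $e \leq 2\alpha_i - 1 + \tau + \omega$. By Lemma \ref{gprop}, $$g(\alpha_i) + \tau + \omega \geq \min(2\alpha_i - 1 , D_L) + \tau + \omega \geq \psi(e),$$ and this suffices because $L \geq 2$.
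\end{proof}

The following lemma is the main step. If $\alpha_0$ and $\alpha_1$ are far apart, then $g(\alpha_0) + g(\alpha_1)$ is smaller than it would be for an even split. We show that the extra runs needed to create the imbalance make up for this.

\begin{lem}\label{local}
For every line $v$ one has $g(\alpha_0) + g(\alpha_1) + \kappa(v) \geq g(\alpha(v))$.
\end{lem}
\begin{proof}
Write $\alpha = \alpha(v)$, and assume by symmetry that $\alpha_0 \geq \alpha_1$. By \eqref{flow}, $\alpha = \alpha_0 + \alpha_1 - \phi + \tau$. If $e=0$, the lemma holds because $g$ is subadditive, nondecreasing and of slope at most $L$. If $\alpha \leq \alpha_0$, it follows from Lemma \ref{parity} with $i=1$. We may therefore assume that \begin{equation}\label{wlog} e \geq 1, \ \ \ \ \alpha_1 > \phi - \tau. \end{equation}

Let $J = \tau + \phi + \omega$ be the number of points of $\partial E$ on $v$, and let $r$ be the number of runs of $E \cap v$. At least $r+1$ of the $J$ points are adjacent to these runs, so $J \geq 2$. Adjoin the feet on $v$ to $E \cap v$. A foot adjacent to one of the $r$ runs creates no new run, and any other foot creates at most one. The resulting set therefore has at most $J-1$ runs. Each of them has at most one more point over $C_0$ than over $C_1$, whence $\alpha_0 - \alpha_1 \leq u + J - 1$. Put $$z = (\alpha_0 - \alpha_1 - 1)_+, \ \ \ \ y = \alpha_0 + \alpha_1 - z.$$ Then \begin{equation}\label{imbalance} z \leq u + J - 2, \ \ \ \ \alpha_0 - z = \lceil y/2 \rceil, \ \ \ \ \alpha_1 = \lfloor y/2 \rfloor. \end{equation}

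Select two of the $J$ points, including as many caps as possible. Let $\tau',\phi',\omega'$ count the selected points of each kind, and let $\tau'',\phi'',\omega''$ count the others. Set $\alpha' = y - \phi' + \tau'$. We claim that $\alpha' \geq \alpha_0 - z$, that is, $\alpha_1 \geq \phi' - \tau'$. If $\tau'' = 0$, this follows from \eqref{wlog}. If $\tau''>0$, then $\tau' = 2$ and $\phi' = 0$, so the claim holds and in addition $\alpha' \geq 2$.

Now $\alpha = \alpha' + z - \phi'' + \tau''$. Using first the bound on the slope of $g$, and then concavity together with the claim, we obtain \begin{align*} g(\alpha) &\leq g(\alpha' + z) + (L-1)\tau'' \\ &\leq g(\alpha') + g(\alpha_0) - g(\alpha_0 - z) + (L-1)\tau''. \end{align*} By \eqref{flow} and \eqref{imbalance} we have $e = y + z - u - \phi \leq y - \phi' + \tau'' + \omega''$, and so $$\psi(e) \leq \psi(y - \phi') + \tau'' + \omega''.$$ Finally, Lemma \ref{onerun} gives $$g(\alpha') + \psi(y - \phi') \leq g(\alpha_0 - z) + g(\alpha_1) + L\tau' + \frac{L}{2}\omega'.$$ Adding the last three displays and using $L/2 \geq 1$, we find that $$g(\alpha) + \psi(e) \leq g(\alpha_0) + g(\alpha_1) + L\tau + \frac{L}{2} \omega,$$ as required.
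\end{proof}

Summing over lines gives one isoperimetric inequality for each $L$.

\begin{prop}\label{mainprop}
Let $E \subset BS(1,2)$ be finite and nonempty, and let $W = \max_v e(v)$. For every integer $L \geq 2$, $$\frac{L}{2} |\partial E| - \sum_v \min(e(v) , D_L) \geq g_L(W),$$ where $v$ ranges over all lines.
\end{prop}
\begin{proof}
Let $\delta(v)$ be the sum of $\kappa$ over $v$ and all of its descendants, so that $$\delta(v) = \delta(v_0) + \delta(v_1) + \kappa(v).$$ At all sufficiently high levels $\delta(v) = \alpha(v) = 0$. By downward induction on the level, Lemma \ref{local} shows that $\delta(v) \geq g(\alpha(v))$ for every $v$. Lemma \ref{parity} then gives $$\delta(v) \geq \delta(v_i) + g(\alpha_{1-i}) + \kappa(v) \geq \delta(v_i)$$ for $i = 0,1$.

Choose $k_0$ so that every point of $E \cup \partial E$ has level greater than $k_0$ and lies over $2^{k_0}\Z$, and let $v_* = \{k_0\} \times 2^{k_0}\Z$. Every line $v$ meeting $E \cup \partial E$ descends from $v_*$, so $$\delta(v_*) \geq \delta(v) \geq g(\alpha(v)) \geq g(e(v)).$$ There are as many caps as feet, so $\delta(v_*)$ is the left side of the stated inequality.
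\end{proof}

We deduce Theorem \ref{main} by applying Proposition \ref{mainprop} with one of two values of $L$, depending on $W$. There are three cases:
\begin{itemize}
\item[(i)] if $W$ is large, then $L = 2n-1$ shows that the boundary is large;
\item[(ii)] if $W$ is small, then $L = 2n-2$ shows that $|E| < (n-1)|\partial E|$;
\item[(iii)] in the short range that remains, $L = 2n-2$ still works, because replacing $e(v)$ by $\min(e(v),D_L)$ loses very little.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound was proved in the introduction. Put $D = D_{2n-1}$ and $D' = D_{2n-2}$. By Lemma \ref{gprop}, $2D = 4^{n+1} - 9 \cdot 2^n + 4$ and $D - 2D' = 3 \cdot 2^{n-1} - 2$. In view of \eqref{reduce}, it is enough to rule out a finite nonempty set $E$ for which $B = |\partial E|$ satisfies $$|E| \geq (n-1)B, \ \ \ \ B < 2D.$$ Note that $1 \leq W \leq |X| \leq B/2 < D$.

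Suppose first that $W \geq D/2 + 1$. Proposition \ref{mainprop} with $L = 2n-1$ gives $$D \leq \left(n - \frac{1}{2}\right) B - |E| \leq \frac{B}{2},$$ a contradiction. Suppose next that $W \leq D'$. Taking $L = 2n-2$ gives $(n-1)B - |E| \geq g_{2n-2}(W) > 0$, again a contradiction.

We are left with $D' < W \leq D/2$. In this range $g_{2n-2}(W) = D'$, so \begin{equation}\label{window} (n-1)B - \sum_v \min(e(v),D') \geq D'. \end{equation} Since $e(v) \leq D/2$, we have $\min(e(v),D') \geq (2D'/D) e(v)$. Therefore $$D' \leq (n-1)B \left(1 - \frac{2D'}{D}\right) < (n-1)(3 \cdot 2^n - 4) < 3(n-1)(2^n-1).$$ For $n \geq 3$ we have $3(n-1) \leq 2^n - 2$, and this contradicts $D' = (2^n-1)(2^n-2)$.

It remains to treat this range when $n=2$. Here $D' = 6$, $W \leq 8$ and $B<32$. By \eqref{window} and $|E| \geq B$, we have $\sum_v (e(v) - 6)_+ \geq 6$. So there are three lines with $e(v) \geq 7$. Let $v = \{k\} \times C$ be any one of them. The $e$ points of $E \cap v$ give rise to $2e$ caps and feet, none of which is on $v$. Hence at least $2e + 2 \geq 16$ points of $\partial E$ lie over $C$. In the same way, by \eqref{count}, at least $2e_i + \beta_i \geq 8$ points of $\partial E$ lie over each half $C_i$.

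If two of the three cosets are disjoint, then $B \geq 32$. Otherwise they form a chain $C \subsetneq C' \subsetneq C''$. Then $C$, the half of $C'$ not containing $C$, and the half of $C''$ not containing $C'$ are disjoint, and $B \geq 16 + 8 + 8 = 32$. Either way we have a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{edge} and \ref{order}}\label{secedge}

Let $p \geq 2$ be arbitrary. A line is now a set $\{k\} \times C$, where $C$ is a coset of $p^k\Z$. A finite set $F$ splits into runs along lines, which we call horizontal runs, and likewise into vertical runs. If there are $m$ vertical and $t$ horizontal runs, then $$|Fa \setminus F| = m, \ \ \ |Fb \setminus F| = t, \ \ \ |\partial_e F| = 2(m+t).$$

We extend $N_s$ to real $y \geq 0$ by the same formula. It is convex, nondecreasing, and linear between consecutive integers. It vanishes at $0$, so it is superadditive, and it satisfies \begin{equation}\label{rec} N_s(y) = (y-s)_+ + pN_s(y/p). \end{equation}

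For a finite set $X \subset \Z[1/p]$, let $P_s(X)$ be the number of pairs $(k,x)$, with $k \in \Z$, such that $x, x+p^k, \ldots, x+sp^k$ all belong to $X$. When $s=1$ this counts the edges spanned by $X$ in the graph that Stankov \cite{St} associates with $BS(1,p)$. An interval of $m$ integers has $P_s = N_s(m)$, and we show that no set does better.

\begin{lem}\label{ap}
If $s \geq p-1$, then $P_s(X) \leq N_s(|X|)$ for every finite $X \subset \Z[1/p]$.
\end{lem}
\begin{proof}
We induct on $m = |X|$, and we may assume that $P_s(X) > 0$. After dilating by a power of $p$, the least $k$ that occurs is $0$. Each progression then lies in one coset of $\Z$. If $X$ meets more than one such coset, we are done by induction and superadditivity. So after a translation we may assume that $X \subset \Z$.

Let $m_0, \ldots, m_{p-1}$ be the sizes of the residue classes of $X$ modulo $p$. Each is less than $m$, because $X$ contains two consecutive integers. Let $P$ be the number of progressions with $k=0$. Every other progression lies in a single class, so by induction $$P_s(X) \leq P + \sum_i N_s(m_i).$$

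Let $R_1, \ldots, R_r$ be the maximal blocks of more than $s$ consecutive integers in $X$, so that $P = \sum_j (|R_j| - s)$. Form $Y \subset X$ by taking all of $R_1$ and, for each $j \geq 2$, taking $p \lfloor |R_j|/p \rfloor$ consecutive elements of $R_j$. Since $s \geq p-1$, we have $p \lfloor |R_j|/p \rfloor \geq |R_j| - s$, and hence $P \leq |Y| - s$. The sizes $y_i$ of the residue classes of $Y$ differ by at most one. Thus $\sum_i N_s(y_i) = pN_s(|Y|/p)$, and \eqref{rec} gives $$P + \sum_i N_s(y_i) \leq N_s(|Y|).$$ Now restore the points of $X \setminus Y$ one at a time. At each step the class being enlarged is no larger than the whole set, so convexity gives $$\sum_i \big( N_s(m_i) - N_s(y_i) \big) \leq N_s(m) - N_s(|Y|).$$ The three displays together prove the lemma.
\end{proof}

\begin{prop}\label{runs}
Let $F$ be a finite set with $t$ horizontal runs whose points lie over at most $m$ values of $x$. Then $|F| \leq st + N_s(m)$ for every integer $s \geq p-1$.
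\end{prop}
\begin{proof}
Let $X$ be the set of these values. A horizontal run $R$ accounts for $(|R|-s)_+$ of the pairs counted by $P_s(X)$, and different runs account for different pairs. Hence $$|F| - st \leq \sum_R (|R|-s)_+ \leq P_s(X) \leq N_s(m). \qedhere$$
\end{proof}

We turn to the extremal sets. The \emph{$m$-size} of a line at level $k \geq 0$ is the number of its points lying over $[0,m)$. List the lines of positive $m$-size in order of decreasing $m$-size, breaking ties in favor of lower levels. Let $F_{m,t}$ consist of the points over $[0,m)$ on the first $t$ lines of the list.

\begin{lem}\label{construct}
We have $|\partial_e F_{m,t}| = 2(m+t)$ and $|F_{m,t}| = \Phi(m,t)$. The minimum defining $\Phi(m,t)$ is attained when $s$ is the $m$-size of the $t$-th line.
\end{lem}
\begin{proof}
The list begins with $\{0\} \times \Z$, and every later line comes after its parent. So $F_{m,t}$ has exactly $m$ vertical and $t$ horizontal runs. The $m$-sizes of the $p^k$ lines at level $k$ contained in $\{k\} \times \Z$ add up to $m$ and differ by at most one. Their excesses over an integer $s$ therefore add up to $(m - sp^k)_+$. It follows that $|F_{m,t}| \leq st + N_s(m)$ for every $s \geq 1$, with equality when $s$ is the $m$-size of the $t$-th line.
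\end{proof}

In particular, the $m$-sizes of any $t$ lines add up to at most $\Phi(m,t)$.

\begin{proof}[Proof of Theorem \ref{edge}]
The rightmost point at the highest level of a finite set has at least two of its four neighbors outside the set, so deleting it does not increase the edge boundary. If $\Phi(m,t) \geq V$, we may delete such points from $F_{m,t}$ until $V$ remain. This proves the upper bound.

For the lower bound, let $|F| = V$ and suppose that $F$ has $m$ vertical and $t$ horizontal runs. It is enough to find positive integers $m',t'$ with $m'+t' = m+t$ and $\Phi(m',t') \geq V$. When $p=2$, Proposition \ref{runs} gives $V \leq \Phi(m,t)$ at once. Let $p \geq 3$ and write $q = p-1$. Let $T$ be the number of lines of $m$-size at least $q$. If $t \leq T$, then Lemma \ref{construct} shows that the minimum defining $\Phi(m,t)$ is attained at some $s \geq q$, and again $V \leq \Phi(m,t)$.

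Suppose that $t>T$ and $m \geq qp^{q-1}$. The $m$-sizes of the $T$ lines add up to $qT + N_q(m)$, and these lines cover $[0,q) \times \Z$. Take $m' = m+t-T$ and $t' = T$. Each element of $[m,m')$ adds at least $q$ points to the $T$ lines, so by Proposition \ref{runs}, $$\Phi(m',t') \geq qT + N_q(m) + q(t-T) \geq V.$$

Suppose finally that $m < qp^{q-1}$. Then $N_q(m) \leq qm$, so Proposition \ref{runs} gives $V \leq q(m+t)$. Let $t' = (p^p-1)/q$ be the number of lines covering $[0,p) \times \Z$, and let $m' = m+t-t'$. Since $V \geq p^{p+1}$, we have $m+t \geq pt'$, and therefore $$\Phi(m',t') \geq pm' = p(m+t) - pt' \geq q(m+t) \geq V. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
For the lower bound in (i), let $E$ be as in \eqref{reduce} and put $B = |\partial E|$. Then $E$ lies over at most $B/2$ values of $x$. It has at most $B$ horizontal runs, since each run is followed by its own point of $\partial E$. Proposition \ref{runs} with $s=p-1$ gives $$(n-1)B \leq |E| \leq (p-1)B + \frac{B}{2}\left(1 + \log_p \frac{B}{2}\right).$$ Thus $B \geq 2p^{2n-2p-1}$, and the bound follows from \eqref{reduce}.

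For the upper bound, let $m = 3p^{2n}$, $\rho_0 = 0$ and $\rho_k = \rho_{k-1} + p^k$, and take $$E = \bigcup_{k=0}^{2n-2} \{k\} \times [\rho_k , m - \rho_k).$$ Above level $0$, every horizontal neighbor of $E$ is also a vertical neighbor of $E$, so $|\partial E| = 2m+2$. As $\sum_k \rho_k \leq 4p^{2n-2} \leq p^{2n}$, we have $$|E| \geq (2n-1)m - 2p^{2n} \geq (n-1)|\partial E|.$$ Hence $\Fol(n) \leq |E \cup \partial E| \leq (2n+1)m + 2 \leq 8np^{2n}$.

For (ii), let $F$ satisfy the two conditions and put $y = |F|/n$. Then $F$ has at most $y$ vertical runs and at most $y$ horizontal runs. Let $K$ be the number of $k \geq 0$ with $2^k < y$. Proposition \ref{runs} with $s=1$ gives $$ny \leq y + N_1(y) = (K+1)y - (2^K - 1).$$ This forces $K \geq n$ and $$y \geq \frac{2^K-1}{K+1-n} \geq 2^n - 1,$$ where we used $2^{K-n} \geq K-n+1$. Equality holds for $[0,n) \times [0,2^n-1)$, which has exactly $2^n-1$ runs of each kind.
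\end{proof}

\end{document}
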